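\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:moments}}
\newtheorem*{thmB}{Theorem~\ref{thm:shape}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbf C}
\newcommand{\EE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Kronecker moduli and the integrated super-Brownian excursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic shape of the Betti numbers of the Kronecker moduli spaces of central slope, for every number $m\geq 3$ of arrows. For dimension vectors $(d,d-1)$ and $(d,d)$, the (intersection) cohomology concentrates in a window of width $d^{5/4}$ around the middle degree. After rescaling, the individual Betti numbers converge uniformly to the density of the center of mass of the integrated super-Brownian excursion, which is neither a Gaussian nor an Airy density. As a corollary, we find the asymptotics of the largest Betti number and the limit law of the Lefschetz decomposition.
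\end{abstract}

\maketitle

\section{Introduction}

The \emph{Kronecker moduli space}
\[
K_{d,e}=\bigl(\operatorname{Hom}(\CC^d,\CC^e)^m\bigr)^{\rm sst}/\!\!/\,(GL_d\times GL_e)
\]
parametrizes semistable $m$-tuples of linear maps up to change of basis \cite{King}. For $m\geq3$ these projective varieties are the basic moduli spaces of wild representation theory. In the coprime case their Betti numbers can be computed by Reineke's Harder--Narasimhan formula \cite{R03}. That formula is an alternating sum, and it does not show what the Betti numbers look like when $d$ and $e$ are large.

The problem of finding the asymptotic shape of the Betti numbers in a growing family of moduli spaces was put forward by Hausel and Rodriguez Villegas \cite{HRV}. The shape is Gaussian for Grassmannians and Gumbel for Hilbert schemes of points in the plane. The Airy distribution appears for the toric hyperk\"ahler varieties of complete graphs \cite{HRV} and, by an earlier theorem of Reineke \cite{R05}, for noncommutative Hilbert schemes.

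Among Kronecker moduli, the best understood are those of \emph{central slope}, namely $K_{d,d-1}$ and $K_{d,d}$. Weist \cite{W} computed the Euler characteristic of the former, and Reineke \cite{R11} computed the numerical Donaldson--Thomas invariants of the latter. Reineke and Weist \cite{RW} then found a $q$-difference equation for the Poincar\'e polynomials; a related equation appears in physics \cite{GLM}. To our knowledge, neither the limit shape nor its scale was known. We determine both.

Fix $m\geq3$ and put
\begin{equation}\label{eq:constants}
N=m(m-2),\qquad \tau=\frac{N^N}{(N+1)^{N+1}},\qquad \lambda=\sqrt{\tfrac23}\,\bigl(N(N+1)\bigr)^{1/4}.
\end{equation}
Throughout, $X_d$ denotes either the sequence $K_{d,d-1}$ or the sequence $K_{d,d}$. Let $b_j(X_d)$ be its $j$th intersection Betti number, which is the ordinary Betti number for the smooth variety $K_{d,d-1}$. Let $B_d=\sum_jb_j(X_d)$, and let $Y_d$ be the random variable that equals $j-\dim X_d$ with probability $b_j(X_d)/B_d$. Finally, let $S$ be the center of mass of Aldous's integrated super-Brownian excursion \cite{A}; see Section~\ref{sec:ise}.

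Our first result identifies the scale and the limit law.

\begin{thmA}
As $d\to\infty$, the variable $Y_d/(\lambda d^{5/4})$ converges to $S$ in distribution and with all moments.
\end{thmA}

Our main result describes the individual Betti numbers. The odd ones vanish.

\begin{thmB}
The variable $S$ has a smooth density $\rho$, and
\[
\lim_{d\to\infty}\ \sup_{j\text{ even}}\left|\frac{\lambda d^{5/4}}{2}\cdot\frac{b_j(X_d)}{B_d}-\rho\!\left(\frac{j-\dim X_d}{\lambda d^{5/4}}\right)\right|=0 .
\]
\end{thmB}

Thus the shape is the same for all $m$. It follows that the largest Betti number is asymptotic to a constant times $d^{-15/4}\tau^{-d}$ (Corollary~\ref{cor:middle}).

The geometric input to the proofs consists of the theorems of \cite{ER,MR,RW} quoted in Section~\ref{sec:prelim}. We compute moments by singularity analysis, in the way that Janson \cite{J03} treated the Wiener index of random trees. The same law and exponent govern the difference between the left and right path lengths of a random binary tree \cite{J06}. The passage from moments to single Betti numbers needs a separate estimate on the unit circle, which we obtain from an explicit majorant. We do not settle the problem for general slopes.

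The paper is organized as follows. Section~\ref{sec:prelim} reduces both families to one functional equation. In Section~\ref{sec:moments} we compute the moments, and in Section~\ref{sec:circle} we prove the estimate on the unit circle. Section~\ref{sec:shape} combines the two. Section~\ref{sec:other} discusses the remaining slopes.

\section{Preliminaries}\label{sec:prelim}

In this section we collect the known results that we use and put them in a convenient form. All constants, including those implied by $O(\cdot)$ and $\asymp$, may depend on $m$.

\subsection{Kronecker moduli and their Poincar\'e polynomials}

A tuple $f_1,\dots,f_m\colon\CC^d\to\CC^e$ is \emph{semistable} if $\dim\sum_if_i(V)\geq\frac ed\dim V$ for every subspace $V\subseteq\CC^d$. For $e\in\{d-1,d\}$ the variety $K_{d,e}$ is irreducible of dimension $mde-d^2-e^2+1$.

We also need the smooth projective \emph{framed} moduli space $K^{\rm fr}_{d,d}$ of \cite{ER}. It parametrizes semistable tuples together with a vector of the target space that lies in no proper subrepresentation of dimension $(d',d')$. None of these varieties has odd intersection cohomology \cite{R03,ER,MR}.

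\begin{definition}
The \emph{Poincar\'e polynomial} of an irreducible projective variety $X$ is
\[
P_X(v)=\sum_j\dim IH^j(X,\mathbf Q)\,v^{j-\dim X}.
\]
For $k\geq1$, let $A_k=\{k-1,k-3,\dots,1-k\}$ and $[k]_v=\sum_{a\in A_k}v^a$.
\end{definition}

By Poincar\'e duality, $P_X(v)=P_X(v^{-1})$. Set
\[
F(t)=1+\sum_{d\geq1}P_{K^{\rm fr}_{d,d}}(v)\,t^d .
\]

\begin{theorem}[Reineke--Weist \cite{RW}]\label{thm:RW}
We have
\begin{align}
F(t)&=\prod_{a\in A_m}\Bigl(1-v^at\prod_{b\in A_{m-2}}F(v^{a+b}t)\Bigr)^{-1},\label{eq:RW1}\\
\sum_{d\geq1}[d]_v\,P_{K_{d,d-1}}(v)\,t^{d-1}&=\prod_{b\in A_{m-1}}F(v^bt).\label{eq:RW2}
\end{align}
\end{theorem}

The next statement combines the formula for framed moduli with the identification of Donaldson--Thomas invariants and intersection cohomology.

\begin{theorem}[Engel--Reineke \cite{ER}, Meinhardt--Reineke \cite{MR}]\label{thm:MR}
There are signs $s_{d,k}\in\{\pm1\}$ with $s_{d,1}=1$ such that
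\[
\log F(t)=\sum_{d,k\geq1}\frac{s_{d,k}}k\,[d]_{v^k}\,P_{K_{d,d}}(v^k)\,t^{dk}.
\]
\end{theorem}

\begin{example}
Let $m=3$. By \eqref{eq:RW1}, the even Betti numbers of $K^{\rm fr}_{2,2}$ are $1,2,3,3,3,2,1$. Then \eqref{eq:RW2} gives $1,1,3,3,3,1,1$ for $K_{3,2}$. Theorem~\ref{thm:MR}, in which $s_{1,2}=-1$, gives $1,1,1,1,1,1$ for $K_{2,2}\cong\mathbf P^5$.
\end{example}

\subsection{A single functional equation}

Define
\[
U(t)=\sum_{n\geq1}u_n(v)t^n=-\log\Bigl(1-t\prod_{b\in A_{m-2}}F(v^bt)\Bigr).
\]
Equation \eqref{eq:RW1} says that $\log F(t)=\sum_{a\in A_m}U(v^at)$. Consider the multisets of sums $\cA=A_m+A_{m-2}$ and $\cB=A_m+A_{m-1}$, of sizes $N$ and $m(m-1)$. Both are symmetric about $0$. Substituting for $F$ in the definition of $U$ gives
\begin{equation}\label{eq:U}
1-e^{-U(t)}=t\exp\Bigl(\sum_{s\in\cA}U(v^st)\Bigr).
\end{equation}
By induction on $n$, each $u_n$ is a Laurent polynomial with nonnegative coefficients, $u_n(1)>0$, and $u_n(v)=u_n(v^{-1})$. The mean square of $A_k$ is $(k^2-1)/3$, so
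\begin{equation}\label{eq:second}
\sum_{s\in\cA}s^2=\tfrac23N(N+1).
\end{equation}

To treat the two families together, we attach to each a series $G(t)=\sum_ng_n(v)t^n$, a function $\Phi$, and an index $n(d)$:
\[
\begin{array}{c|c|c|c}
X_d&G(t)&\Phi(y)&n(d)\\\hline
K_{d,d-1}&\exp\sum_{s\in\cB}U(v^st)&e^{m(m-1)y}&d-1\\[2pt]
K_{d,d}&\sum_{s\in A_m}U(v^st)&my&d
\end{array}
\]
In the first row $G$ is the right side of \eqref{eq:RW2}, and in the second row $G=\log F$. If $U_0$ denotes $U$ at $v=1$, then $G=\Phi(U_0)$ at $v=1$.

We will use the notation
\[
\psi(y)=\log(1-e^{-y})-Ny,\qquad y_*=\log\Bigl(1+\frac1N\Bigr),\qquad \gamma=\sqrt{\frac2{N(N+1)}},
\]
and
\[
\varepsilon=\log(\tau/t),\qquad \theta=t\frac{\partial}{\partial t}=-\frac{\partial}{\partial\varepsilon}.
\]

\begin{lemma}\label{lem:classical}
There is $\eta>0$ such that $U_0$ extends holomorphically to
\[
\Omega=\{|t|<\tau e^{2\eta}\}\setminus[\tau,\infty).
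\]
Near $\tau$ it is a convergent power series in $\varepsilon^{1/2}$, and $U_0=y_*-\gamma\varepsilon^{1/2}+O(\varepsilon)$.
\end{lemma}

\begin{proof}
The series $T=1-e^{-U_0}$ satisfies $T=t(1-T)^{-N}$. This is an aperiodic tree equation with characteristic point $T=1/(N+1)<1$. By \cite[Theorem VI.6]{FS}, its only dominant singularity is $\tau$, where it has a convergent square-root expansion. Since $|T|\leq1/(N+1)$ for $|t|\leq\tau$, the same holds for $U_0$. To find the coefficient, use $\psi(U_0)=\log t$ together with
\[
\psi(y_*)=\log\tau,\qquad\psi'(y_*)=0,\qquad\psi''(y_*)=-N(N+1)=-2/\gamma^2.\qedhere
\]
\end{proof}

We recall the transfer theorem \cite[Chapter VI]{FS}. Suppose that $f$ is holomorphic on $\Omega$ and that $f=\text{const}+(C+o(1))\varepsilon^{-p}$ as $t\to\tau$, where $C\neq0$ and $p\notin\{0,-1,-2,\dots\}$. Then
\begin{equation}\label{eq:transfer}
[t^n]f\sim\frac{C}{\Gamma(p)}\,n^{p-1}\tau^{-n}.
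\end{equation}
In particular,
\begin{equation}\label{eq:size}
u_n(1)\asymp n^{-3/2}\tau^{-n},\qquad g_n(1)\sim\frac{\gamma\,\Phi'(y_*)}{2\sqrt\pi}\,n^{-3/2}\tau^{-n}.
\end{equation}

\subsection{The center of mass of the integrated super-Brownian excursion}\label{sec:ise}

The integrated super-Brownian excursion is a random probability measure on the real line \cite{A}, and $S$ is its mean. We need only the moments of $S$, which also fix its normalization.

\begin{theorem}[Chassaing--Janson \cite{CJ}]\label{thm:CJ}
The odd moments of $S$ vanish, and for $k\geq1$
\[
\EE S^{2k}=\frac{(2k)!\,\sqrt\pi}{2^{(9k-4)/2}\,\Gamma\bigl((5k-1)/2\bigr)}\,a_k,
\]
where $a_1=1$ and $a_k=2(5k-4)(5k-6)a_{k-1}+\sum_{i=1}^{k-1}a_ia_{k-i}$ for $k\geq2$.
\end{theorem}

The numbers $a_k'=a_k/k!^2$ satisfy $a'_k\leq50a'_{k-1}+\sum_i a'_ia'_{k-i}$, so they grow at most exponentially. Hence $(\EE S^{2k})^{1/2k}=O(k^{3/4})$, and by Carleman's criterion the moments determine the law of $S$. We have $\EE S^2=\sqrt{\pi/8}$ and $\EE S^4=7/5\neq3(\EE S^2)^2$, so $S$ is not Gaussian.

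\section{Calculating the moments}\label{sec:moments}

In this section we expand \eqref{eq:U} around $v=1$ and prove the following result.

\begin{theorem}\label{thm:moments}
As $d\to\infty$, the variable $Y_d/(\lambda d^{5/4})$ converges to $S$ in distribution and with all moments.
\end{theorem}

We need two lemmas. Put $v=e^h$. The series $U$ and $G$ are even in $h$, so we may write
\[
U=\sum_{k\geq0}U_k(t)h^{2k},\qquad G=\sum_{k\geq0}G_k(t)h^{2k}.
\]
Let $\sigma_r=\frac1{(2r)!}\sum_{s\in\cA}s^{2r}$ and $\kappa=\gamma\sigma_1$. By \eqref{eq:second} we have $\sigma_1=N(N+1)/3$, and therefore
\begin{equation}\label{eq:lambda}
\lambda^2=\sqrt2\,\kappa .
\end{equation}
Set $\alpha_0=-1$ and $\alpha_k=2a_k/16^k$ for $k\geq1$. The definition of $a_k$ is equivalent to
\begin{equation}\label{eq:alpha}
2\alpha_k=\frac{(5k-4)(5k-6)}4\,\alpha_{k-1}+\sum_{i=1}^{k-1}\alpha_i\alpha_{k-i}\qquad(k\geq1).
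\end{equation}

\begin{lemma}\label{lem:pump}
For $k\geq1$, the series $U_k$ and $G_k$ extend holomorphically to $\Omega$. Near $\tau$ they are convergent Laurent series in $\varepsilon^{1/2}$, with
\[
U_k\sim\gamma\,\alpha_k\kappa^k\varepsilon^{(1-5k)/2},\qquad G_k\sim\Phi'(y_*)\,U_k .
\]
\end{lemma}

\begin{proof}
Since $U(v^st)=e^{sh\theta}U(t)$, the logarithm of \eqref{eq:U} reads
\[
\psi(U)=\log t+\sum_{r\geq1}\sigma_rh^{2r}\theta^{2r}U.
\]
Differentiating $\psi(U_0)=\log t$ gives $\psi'(U_0)=1/\theta U_0$. Expand $\psi$ around $U_0$ and take the coefficient of $h^{2k}$:
\begin{equation}\label{eq:rec}
\frac{U_k}{\theta U_0}=\sum_{r=1}^k\sigma_r\theta^{2r}U_{k-r}-\sum_{j=2}^k\frac{\psi^{(j)}(U_0)}{j!}\sum_{\substack{k_1+\dots+k_j=k\\k_i\geq1}}U_{k_1}\cdots U_{k_j}.
\end{equation}
We use induction on $k$. On $\Omega\setminus\{0\}$ we have $1-e^{-U_0}=te^{NU_0}\neq0$, so each $\psi^{(j)}(U_0)$ is holomorphic there. It is meromorphic at $0$, and it is a power series in $\varepsilon^{1/2}$ near $\tau$. Since $U_k$ is a formal power series in $t$, equation \eqref{eq:rec} gives the claimed continuation of $U_k$ and the form of its expansion.

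Now compare orders at $\tau$. The $r$th term of the first sum is $O(\varepsilon^{(1+r-5k)/2})$, and the $j$th term of the second sum is $O(\varepsilon^{(j-5k)/2})$. Thus only $r=1$ and $j=2$ contribute to the coefficient of $\varepsilon^{1-5k/2}$. As $-\psi''(y_*)/2=\gamma^{-2}$, that coefficient is
\[
\sigma_1\gamma\,\alpha_{k-1}\kappa^{k-1}\frac{(5k-4)(5k-6)}4+\kappa^k\sum_{i=1}^{k-1}\alpha_i\alpha_{k-i}=2\alpha_k\kappa^k,
\]
by \eqref{eq:alpha}. Multiplying by $\theta U_0\sim\frac\gamma2\varepsilon^{-1/2}$ proves the formula for $U_k$.

In both families we can write $G=\Phi\bigl(U+\sum_{r\geq1}\sigma'_rh^{2r}\theta^{2r}U\bigr)$ with constants $\sigma'_r$. The same comparison of orders gives $G_k=\Phi'(U_0)U_k+O(\varepsilon^{1-5k/2})$.
\end{proof}

\begin{lemma}\label{lem:compare}
We have $[d]_vP_{X_d}(v)=g_{n(d)}(v)+R_d(v)$, where $R_d$ is a Laurent polynomial whose exponents are $O(d^2)$ and whose coefficients have absolute sum $O(\tau^{-d/2})$. In particular,
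\begin{equation}\label{eq:total}
B_d\sim\frac{\gamma\,\Phi'(y_*)}{2\sqrt\pi}\,d^{-5/2}\,\tau^{-n(d)}.
\end{equation}
\end{lemma}

\begin{proof}
For $K_{d,d-1}$ we have $R_d=0$ by \eqref{eq:RW2}. For $K_{d,d}$, Theorem~\ref{thm:MR} gives
\[
R_d=-\sum_{ek=d,\ k\geq2}\frac{s_{e,k}}k[e]_{v^k}P_{K_{e,e}}(v^k).
\]
The exponents are $O(d^2)$, and the coefficients have absolute sum at most $\sum_{e\leq d/2}eB_e$. Put $x_e=\tau^eeB_e$. Setting $v=1$ and using \eqref{eq:size}, we get
\[
x_d\leq C+C\tau^{d/2}\max_{e<d}x_e
\]
for some constant $C$. Since $\tau<1$, the sequence $x_d$ is bounded. This proves the bound on $R_d$, and \eqref{eq:total} follows from \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Let $Z_d$ be uniform on $A_d$ and independent of $Y_d$. The probability generating function of $Y_d+Z_d$ is $[d]_vP_{X_d}(v)/(dB_d)$. By Lemma~\ref{lem:compare}, with $n=n(d)$,
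\[
\EE(Y_d+Z_d)^{2k}=(2k)!\,\frac{[t^n]G_k}{g_n(1)}+o(1).
\]
By Lemma~\ref{lem:pump}, \eqref{eq:transfer} and \eqref{eq:size}, this is asymptotic to
\[
\frac{(2k)!\,2\sqrt\pi\,\alpha_k\kappa^k}{\Gamma\bigl((5k-1)/2\bigr)}\,d^{5k/2}
=(\sqrt2\,\kappa)^k\,d^{5k/2}\,\EE S^{2k}
=(\lambda d^{5/4})^{2k}\,\EE S^{2k}.
\]
Since $|Z_d|<d=o(d^{5/4})$, Minkowski's inequality shows that $\EE Y_d^{2k}$ has the same asymptotics. The odd moments of $Y_d$ vanish by Poincar\'e duality. As the law of $S$ is determined by its moments, the theorem follows.
\end{proof}

\section{Bounding the coefficients on the unit circle}\label{sec:circle}

Theorem~\ref{thm:moments} does not exclude a narrow spike of large Betti numbers near the middle degree. In this section we prove the estimate that rules this out.

\begin{theorem}\label{thm:circle}
There are constants $C,c>0$ such that, for all $n\geq1$ and all real $\xi$ with $|\xi|\leq\pi/2$,
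\[
|g_n(e^{i\xi})|\leq C\,g_n(1)\exp\bigl(-cn|\xi|^{4/5}\bigr).
\]
\end{theorem}

The idea is to keep only the cancellation in \eqref{eq:U} that occurs in degrees near $|\xi|^{-4/5}$. The resulting equation can be solved exactly in terms of $U_0$.

Fix $\xi\neq0$ with $|\xi|\leq\pi/2$, and let $J=\max\{1,\lfloor|\xi|^{-4/5}\rfloor\}$. Then
\begin{equation}\label{eq:J}
J|\xi|\leq\pi/2,\qquad\xi^2J^{5/2}\geq1/6,\qquad J\leq2|\xi|^{-4/5}.
\end{equation}
For a constant $\delta>0$, define
\[
\Delta(t)=\sum_j\Delta_jt^j=\frac\delta{J^2}\sum_{J/2<j\leq J}(t/\tau)^j,\qquad
\widehat U(t)=\sum_{n\geq1}\widehat u_nt^n=U_0\bigl(te^{-N\Delta(t)}\bigr).
\]

\begin{lemma}\label{lem:majorant}
If $\delta$ is small enough, depending only on $m$, then $|u_n(e^{i\xi})|\leq\widehat u_n$ for all $n$.
\end{lemma}

\begin{proof}
Let $\varphi(y)=\frac1N\sum_{s\in\cA}e^{isy}$. Then $|\varphi(y)|\leq\frac1m\bigl|[m]_{e^{iy}}\bigr|$. The right side is less than $1$ for $0<|y|\leq\pi/2$, and near $0$ it equals $1-(m^2-1)y^2/6+O(y^4)$. So there is $\beta>0$ with $|\varphi(y)|\leq1-\beta y^2$ for $|y|\leq\pi/2$.

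We first show that
\begin{equation}\label{eq:room}
|\varphi(j\xi)|\,\widehat u_j\leq\widehat u_j-\Delta_j\qquad(J/2<j\leq J).
\end{equation}
By \eqref{eq:size}, there are $c_1,c_2>0$ with $c_1n^{-3/2}\leq\tau^nu_n(1)\leq c_2n^{-3/2}$ for all $n\geq1$. Since $\Delta^2$ is divisible by $t^{J+1}$, we have $\widehat U\equiv U_0-N\Delta\,\theta U_0\pmod{t^{J+1}}$. Hence for $j\leq J$,
\[
\tau^j\widehat u_j\geq c_1J^{-3/2}-\frac{N\delta}{J^2}\sum_{l\leq J}c_2l^{-1/2}\geq\frac{c_1}2J^{-3/2},
\]
provided that $\delta\leq c_1/(4Nc_2)$. If also $j>J/2$, then \eqref{eq:J} gives
\[
1-|\varphi(j\xi)|\geq\frac{\beta J^2\xi^2}4\geq\frac\beta{24}J^{-1/2}.
\]
Multiplying these two bounds proves \eqref{eq:room} whenever $\delta\leq\beta c_1/48$.

For a series $Z=\sum_{j\geq1}z_jt^j$, let $\Psi(Z)=-\log(1-te^{NZ})$. The coefficient of $t^n$ in $\Psi(Z)$ is a polynomial in $z_1,\dots,z_{n-1}$ with nonnegative coefficients. By \eqref{eq:U} and the definition of $\widehat U$,
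\[
U|_{v=e^{i\xi}}=\Psi\Bigl(\sum_j\varphi(j\xi)u_j(e^{i\xi})t^j\Bigr),\qquad\widehat U=\Psi(\widehat U-\Delta).
\]
Suppose that $|u_j(e^{i\xi})|\leq\widehat u_j$ for all $j<n$. Then $|\varphi(j\xi)u_j(e^{i\xi})|\leq\widehat u_j-\Delta_j$ for all $j<n$. Indeed, this follows from \eqref{eq:room} when $\Delta_j\neq0$, and from $|\varphi|\leq1$ otherwise. Comparing coefficients of $t^n$ gives $|u_n(e^{i\xi})|\leq\widehat u_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Fix $\delta$ as in Lemma~\ref{lem:majorant}, and small enough that $N\delta\leq\min\{1/4,\eta/3\}$. The coefficients of $G$ are polynomials with nonnegative coefficients in the quantities $v^{sj}u_j(v)$. Therefore
\begin{equation}\label{eq:dom}
|g_n(e^{i\xi})|\leq[t^n]\,\Phi(\widehat U).
\end{equation}
We estimate the right side on a circle of radius larger than $\tau$. Write $t=\tau e^{-\varepsilon}$ and
\[
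W(\varepsilon)=\Phi\bigl(U_0(\tau e^{-\varepsilon})\bigr),\qquad
E(\varepsilon)=\varepsilon+\frac{N\delta}{J^2}\sum_{J/2<j\leq J}e^{-j\varepsilon},
\]
so that $\Phi(\widehat U)=W\circ E$. Let $\mu=E(0)$. Then $N\delta/(2J)\leq\mu\leq N\delta/J$.

Consider the region $\re\varepsilon\geq-\mu/2$, $|\im\varepsilon|\leq\pi$. There $|e^{-j\varepsilon}|\leq2$ for $j\leq J$, so
\[
|E(\varepsilon)-\varepsilon|\leq2N\delta,\qquad|E'(\varepsilon)-1|\leq2N\delta\leq\tfrac12 .
\]
The first bound gives $\re E\geq-\eta$ and $|\im E|\leq3\pi/2$. Put $z=\varepsilon+\mu$. Then $\re z>0$ and $|\varepsilon|\leq|z|$, so integrating the second bound from $0$ to $\varepsilon$ gives $|E(\varepsilon)-z|\leq|z|/2$. Hence $E(\varepsilon)\notin(-\infty,0]$ and $|E(\varepsilon)|\geq|z|/2$. It follows that $\tau e^{-E(\varepsilon)}\in\Omega$. Thus $\Phi(\widehat U)$ is holomorphic on the closed disc $|t|\leq\tau e^{\mu/2}$.

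On the boundary $\varepsilon=-\mu/2+iy$ we have $|z|\asymp J^{-1}+|y|$. Lemma~\ref{lem:classical} then gives
\[
W'(E)=O\bigl((J^{-1}+|y|)^{-1/2}\bigr),\qquad W''(E)=O\bigl((J^{-1}+|y|)^{-3/2}\bigr).
\]
The derivative $E''=N\delta J^{-2}\sum_jj^2e^{j\mu/2}e^{-ijy}$ is trivially $O(J)$. Since $j^2e^{j\mu/2}$ increases with $j$, summation by parts shows that it is also $O(1/|y|)$. Therefore
\[
(W\circ E)''=W''(E)\,E'^2+W'(E)\,E''=O\bigl((J^{-1}+|y|)^{-3/2}\bigr).
\]
Cauchy's formula, applied to $\theta^2\Phi(\widehat U)$, now yields
\[
n^2\tau^ne^{n\mu/2}\,[t^n]\Phi(\widehat U)=O\Bigl(\int_{-\pi}^{\pi}(J^{-1}+|y|)^{-3/2}\,dy\Bigr)=O(J^{1/2}).
\]
Together with \eqref{eq:dom} and \eqref{eq:size}, this gives
\[
\frac{|g_n(e^{i\xi})|}{g_n(1)}=O\Bigl((J/n)^{1/2}\,e^{-N\delta n/(4J)}\Bigr).
\]
For $n\geq J$ we may drop the factor $(J/n)^{1/2}$. For $n<J$ the left side is at most $1$, so the bound without this factor holds as well. The theorem follows from the last inequality in \eqref{eq:J}.
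\end{proof}

\section{Calculating the limit shape}\label{sec:shape}

We can now prove the main result by Fourier inversion. The one extra step is to divide by $[d]_v$, which has zeros on the unit circle.

\begin{theorem}\label{thm:shape}
The variable $S$ has a smooth density $\rho$, and
\[
\lim_{d\to\infty}\ \sup_{j\text{ even}}\left|\frac{\lambda d^{5/4}}{2}\cdot\frac{b_j(X_d)}{B_d}-\rho\!\left(\frac{j-\dim X_d}{\lambda d^{5/4}}\right)\right|=0 .
\]
\end{theorem}

\begin{proof}
Let $\ell=\lambda d^{5/4}$ and $\chi_d(\xi)=\EE e^{i\xi Y_d}=P_{X_d}(e^{i\xi})/B_d$. Since $\dim X_d=O(d^2)$, we have $\chi_d'=O(d^2)$. By Lemma~\ref{lem:compare} and Theorem~\ref{thm:circle}, there are $C,c>0$ such that
\begin{equation}\label{eq:chi}
\left|\frac{\sin d\xi}{d\sin\xi}\,\chi_d(\xi)\right|\leq C\exp\bigl(-cd|\xi|^{4/5}\bigr)\qquad(|\xi|\leq\pi/2).
\end{equation}
The contribution of $R_d$ is exponentially small in $d$, and has been absorbed by decreasing $c$.

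For $|\xi|\leq1/d$, the first factor in \eqref{eq:chi} is at least $\sin1>1/2$. Hence
\begin{equation}\label{eq:low}
|\chi_d(\zeta/\ell)|\leq2C\exp\bigl(-c|\zeta/\lambda|^{4/5}\bigr)\qquad(|\zeta|\leq\ell/d).
\end{equation}
Next let $1/d\leq|\xi|\leq\pi/2$, with $d$ large. There is $\xi'$ in the same range with $|\xi-\xi'|\leq d^{-5}$ and $|\sin d\xi'|\geq d^{-4}/4$. Applying \eqref{eq:chi} at $\xi'$ gives
\begin{equation}\label{eq:high}
|\chi_d(\xi)|\leq4Cd^5\exp(-cd^{1/5})+O(d^2\cdot d^{-5})=O(d^{-3}).
\end{equation}

Let $\chi(\zeta)=\EE e^{i\zeta S}$. By Theorem~\ref{thm:moments}, $\chi_d(\zeta/\ell)\to\chi(\zeta)$ pointwise. As $\ell/d\to\infty$, the function $\chi$ satisfies the bound \eqref{eq:low} on the whole line. So $S$ has the smooth density $\rho(x)=\frac1{2\pi}\int\chi(\zeta)e^{-i\zeta x}d\zeta$.

All exponents of $P_{X_d}$ have the same parity. Thus for even $j$ and $x=(j-\dim X_d)/\ell$,
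\[
\frac\ell2\cdot\frac{b_j(X_d)}{B_d}=\frac1{2\pi}\int_{|\zeta|\leq\pi\ell/2}\chi_d(\zeta/\ell)\,e^{-i\zeta x}\,d\zeta .
\]
By \eqref{eq:high}, this differs from $\rho(x)$ by at most
\[
\int_{|\zeta|\leq\ell/d}|\chi_d(\zeta/\ell)-\chi(\zeta)|\,d\zeta+\int_{|\zeta|>\ell/d}|\chi(\zeta)|\,d\zeta+O(\ell d^{-3}).
\]
This bound does not depend on $j$. It tends to $0$ by \eqref{eq:low} and dominated convergence.
\end{proof}

By the hard Lefschetz theorem \cite{BBD}, an ample class makes $IH^*(X_d)$ a representation of $\mathfrak{sl}_2$ in which $IH^j$ has weight $j-\dim X_d$. The theorem determines how this representation decomposes.

\begin{corollary}\label{cor:middle}
We have $\rho(0)>0$ and
\[
\max_jb_j(X_d)\sim\frac{\gamma\,\Phi'(y_*)\,\rho(0)}{\lambda\sqrt\pi}\;d^{-15/4}\,\tau^{-n(d)}.
\]
For every $x\geq0$, the proportion of irreducible summands of $IH^*(X_d)$ with highest weight at least $x\lambda d^{5/4}$ tends to $\rho(x)/\rho(0)$.
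\end{corollary}

\begin{proof}
Let $k\geq0$ have the parity of $\dim X_d$. The number of summands with highest weight at least $k$ is $b_{\dim X_d+k}(X_d)$. In particular, the largest Betti number occurs at $k\in\{0,1\}$ and equals the total number of summands. By Theorem~\ref{thm:shape} it follows that $\rho(0)=\max\rho>0$. Both limits now follow from that theorem and \eqref{eq:total}.
\end{proof}

\section{About other slopes}\label{sec:other}

Transposition and reflection give isomorphisms $K_{d,e}\cong K_{e,d}$ and $K_{d,e}\cong K_{d,md-e}$ (see \cite{W}). Our results therefore also hold for the infinitely many families obtained from $(d,d-1)$ and $(d,d)$ by these operations, such as $K_{d,(m-1)d+1}$.

For the remaining slopes we know no analogue of \eqref{eq:U} with nonnegative coefficients, and positivity was used in both Lemma~\ref{lem:classical} and Lemma~\ref{lem:majorant}. On the other hand, the limit in Theorem~\ref{thm:moments} depends on \eqref{eq:U} only through its square-root singularity, the symmetry of $\cA$, and the number $\sigma_1$. This suggests the following statement, which we have not proved.

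\begin{conjecture}
Let $a,b$ be positive integers with $a^2+b^2<mab$. Then the conclusion of Theorem~\ref{thm:shape} holds for $X_d=K_{ad,bd}$, with the same density $\rho$ and with some constant $\lambda=\lambda(m,a,b)>0$.
\end{conjecture}

\end{document}
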